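\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bi}{\bm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Sums of Squares Cannot Break the $k^2$ Barrier\\ in Noiseless Sparse Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a $k$-sparse vector $\bm x\in\R^n$ from $m$ noiseless equations $\ip{\bm z_j}{\bm x}^2=b_j$ with Gaussian $\bm z_j$, where $n$ is at least a fixed power of $k$. Li and Voroninski solved this problem by convex programming with $m=O(k^2\log n)$. They asked whether another convex program, possibly one that seeks only the support, can do better. We prove that if $m\le ck^2\log n/d^4$ and $d\le ck^{1/4}$, then the sum-of-squares relaxation of degree $2d$, with every equation imposed exactly, has a solution whose support is disjoint from that of $\bm x$. We also determine, up to constants, the number of measurements needed by the best regularizer with a semidefinite description of size $r$: it is $k^2\log^2n/\log r$. Both results are unconditional. In both classes, the order $k^2\log n$ is optimal for programs of polynomial size.
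\end{abstract}

\section{Introduction}

\subsection{Introduction and the main results}

Lifting turns quadratic equations into linear ones and so makes them accessible to convex optimization. Let $\bm x\in\R^n$ be a unit vector, let $\bm z_1,\dots,\bm z_m$ be IID standard normal vectors, and suppose that we observe
\begin{equation}\label{model}
b_j=\ip{\bm z_j}{\bm x}^2,\qquad j=1,\dots,m.
\end{equation}
Given a convex function $R$ on symmetric matrices, with the value $+\infty$ allowed, one tries to find $\bm x\bm x^T$ by solving
\begin{equation}\label{program}
\begin{array}{ll}
\text{minimize}&\quad R(\bm X)\\
\text{subject to}&\quad \bm z_j^T\bm X\bm z_j=b_j,\quad j=1,\dots,m,\\
&\quad \bm X\succeq0.
\end{array}
\end{equation}
Two cases are well understood.

\paragraph{PhaseLift}
With $R=\tr$, the program is exact with high probability once $m\ge Cn$ \cite{CSV,CL}.

\paragraph{Sparse PhaseLift}
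Let $\bm x$ be $k$-sparse and take $R(\bm X)=\|\bm X\|_1+\lambda\tr\bm X$, as proposed in \cite{OYDS}. Li and Voroninski \cite{LV} proved that, for a suitable $\lambda$, the unique minimizer is $\bm x\bm x^T$ with high probability when $m\ge Ck^2\log n$. They also proved that this regularizer needs about $k^2/\log^2n$ measurements when $\bm x$ is \emph{flat}, that is, has exactly $k$ nonzero entries, all equal to $\pm k^{-1/2}$.

\medskip
Since $4k-1$ generic measurements determine $\bm x$, the paper \cite{LV} ends with two questions. Can a different convex program narrow the gap? Does it help to ask only for the support?

The gap has persisted. Other combinations of sparsity and rank norms face the same obstacle \cite{OJFEH}. The guarantee for thresholded Wirtinger flow also requires $k^2\log n$ measurements \cite{CLM}, although $k\log(n/k)$ suffice from a good initial point \cite{HV,Sol}. Reductions from variants of the planted clique conjecture give hardness for noisy models \cite{BB,LBP}, and there is evidence from low-degree polynomials \cite{AV}. None of these results says what a stronger relaxation can do with the exact equations \eqref{model}.

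The standard stronger relaxations form the sum-of-squares hierarchy. Introduce indicators $\chi_i$ for the support and consider the system
\begin{equation}\label{system}
\chi_i^2=\chi_i,\qquad \sum_i\chi_i=k,\qquad \chi_iu_i=u_i,\qquad \|\bm u\|_2^2=1,\qquad \ip{\bm z_j}{\bm u}^2=b_j.
\end{equation}
A \emph{pseudo-solution of degree $2d$} is a linear functional $\pE$ on polynomials in $(\bm u,\bm\chi)$ of degree at most $2d$ with three properties: $\pE1=1$; $\pE p^2\ge0$ whenever $\deg p\le d$; and $\pE fh=0$ whenever $f=0$ is an equation of the system and $\deg f+\deg h\le2d$. Pseudo-solutions form the feasible set of a semidefinite program of size $n^{O(d)}$. This program is not of the form \eqref{program}, because it multiplies the measurement equations by arbitrary polynomials, and in particular by one another. Our main theorem answers both questions negatively for this hierarchy.

\begin{theorem}\label{thm1}
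There are numerical constants $C_0,c_0>0$ with the following property. Let $d\ge1$, $n\ge k^{C_0}$ and
\[
k\log n\le m\le c_0\,\frac{k^2\log n}{d^4}.
\]
Fix a $k$-sparse unit vector $\bm x$ and a set $I$ of at most $n/2$ coordinates that contains its support. With probability at least $1-C_0/m$, the system \eqref{system}, together with the equations
\[
\chi_i=0\quad(i\in I),\qquad \sqrt k\,u_i=\chi_i\quad(1\le i\le n),
\]
has a pseudo-solution of degree $2d$.
\end{theorem}

\noindent Remark 1: Thus the relaxation cannot deduce that the solution uses even one coordinate of the true support. For $m=k^{2-\epsilon}$ with $0<\epsilon<1$, this persists up to degree of order $k^{\epsilon/4}$. The hypothesis $m\ge k\log n$ is only a convenience, since deleting measurements preserves the conclusion.

\medskip
\noindent Remark 2: For fixed $d\ge2$ the order $k^2\log n$ is sharp. Let $\bm x$ be flat and add the equations $ku_i^2=\chi_i$ to \eqref{system}. Modulo the equations, $\chi_i\chi_l/k\pm u_iu_l=\frac12(\chi_lu_i\pm\chi_iu_l)^2$. Hence $\bm X=\pE\bm u\bm u^T$ has $\|\bm X\|_1\le k$ and trace one, and \cite{LV} gives $\bm X=\bm x\bm x^T$ when $m\ge Ck^2\log n$.

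\medskip
A convex program need not be built from polynomials. We say that $R$ has \emph{size $r$} if its epigraph is a projection of a set defined by linear equations and one linear matrix inequality of order $r$. The auxiliary variables and the coefficients are unrestricted, and no symmetry is assumed.

\begin{theorem}\label{thm2}
There are numerical constants $C_0,c_0>0$ with the following property. Let $r\ge n\ge k^{C_0}$ and
\[
k\log n\le m\le c_0\,\frac{k^2\log^2n}{\log r}.
\]
Let $R$ have size $r$ and be finite at $\bm u\bm u^T$ for all flat $\bm u$. Let $\bm x$ be a uniformly random flat vector. With probability at least $1-C_0/m$, program \eqref{program} has a feasible point $\bm X$ with
\[
R(\bm X)\le R(\bm x\bm x^T),\qquad \tr\bm X=1,\qquad X_{ii}=0\ \text{ whenever } x_i\ne0.
\]
\end{theorem}

This trade-off is attained by the norms of Richard, Obozinski and Vert \cite{ROV}. Let $\|\bm X\|_{(h)}$ be the least sum of nuclear norms in a decomposition of $\bm X$ into matrices supported on $h\times h$ submatrices. Put $R_h(\bm X)=\|\bm X\|_{(h)}$ if $\tr\bm X=1$, and $R_h(\bm X)=+\infty$ otherwise. Then $R_h$ has size $n^{O(h)}$. The following bound is routine; a similar trade-off appears in \cite{DKWB}.

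\begin{theorem}\label{thm3}
Fix a $k$-sparse unit vector $\bm x$, and let $1\le h\le k$ and $m\ge h\log n$. With probability at least $1-1/n$, every minimizer of \eqref{program} with $R=R_h$ satisfies $\|\bm X-\bm x\bm x^T\|_F^2\le C\sqrt{k^2\log n/(hm)}$.
\end{theorem}

\begin{proof}
Splitting the support into pieces of size at most $h$ gives $\|\bm x\bm x^T\|_{(h)}\le2k/h$. Fix a bounded function $\phi$ with $\E\phi(b_j)=0$ and $\E\phi(b_j)b_j=1$. Then $\bm Y=m^{-1}\sum_j\phi(b_j)\bm z_j\bm z_j^T$ has mean $\bm x\bm x^T$. By Bernstein's inequality and a net argument, with probability $1-1/n$ every $h\times h$ submatrix of $\bm Y-\bm x\bm x^T$ has spectral norm at most $C\sqrt{h\log n/m}$. Feasibility gives $\ip{\bm Y}{\bm X-\bm x\bm x^T}=0$, so
\[
\tfrac12\|\bm X-\bm x\bm x^T\|_F^2\le1-\bm x^T\bm X\bm x=\ip{\bm Y-\bm x\bm x^T}{\bm X-\bm x\bm x^T}\le C\sqrt{\frac{h\log n}{m}}\cdot\frac{4k}{h}.\qedhere
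\]
\end{proof}

So, for $n^{C}\le r\le n^{ck}$, the best regularizer of size $r$ needs $\Theta(k^2\log^2n/\log r)$ measurements to reach a fixed small error.

\medskip
\noindent Remark 3: Our proofs use several earlier ideas. The candidate functional comes from pseudo-calibration \cite{BHKKMP}. This method has given sum-of-squares lower bounds for sparse PCA \cite{PR} and for planted affine planes \cite{GJJPR}, where an approximate solution is also corrected to an exact one. It has also given lower bounds for general linear programs on random instances \cite{BCR}. The random restriction argument in Lemma \ref{key} goes back to Lee, Raghavendra and Steurer \cite{LRS}, and the variance recursion there is due to Kothari and Lin \cite{KL}.

Two further steps are needed for noiseless equations. First, \cite{KL} applies a noise operator, which would violate \eqref{model}. We erase random columns instead, and condition the signal to avoid them. Second, exact equations force the moment matrix onto a face of the semidefinite cone, where even a tiny correction can destroy positivity. We construct approximate solutions that are strictly positive modulo the equations, by taking products of solutions to smaller problems.

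\subsection{Definitions and notations}

We write $[n]=\{1,\dots,n\}$, and $C,c$ denote numerical constants that may change between occurrences. Throughout,
\[
q=\lfloor n/(2k)\rfloor,\qquad B=q^{1/300}.
\]
Under the hypotheses of Theorem \ref{thm1} or \ref{thm2}, with $C_0$ large and $c_0$ small, $k$ and $B$ exceed any prescribed constant, $B\ge\max(m,k^6)$, and $\log B\ge(\log n)/600$. The negative part of a symmetric matrix $\bm M$ is $\bm M_-\succeq0$. Entrywise products are denoted by $\circ$.

A function of independent variables has \emph{degree at most $e$} if it is a sum of functions that each depend on at most $e$ of the variables. Let $\E_t$ integrate out the variable $t$. The Hoeffding components of $F$ are
\[
F_S=\prod_{t\in S}(\mathrm{id}-\E_t)\prod_{t\notin S}\E_t\,F.
\]
They are orthogonal and sum to $F$. For functions and random variables, $\|\cdot\|_p$ is the $L^p$ norm. Finite sets carry the uniform probability measure.

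\section{The proof of Theorem \ref{thm1}}

We first rewrite the measurements as linear equations on a product space. Then we show that an approximate solution can be made exact if it is nondegenerate. The key lemma supplies approximate solutions, and in the last step we combine them into a nondegenerate one.

Put
\[
D=C_1d^2,\qquad \delta=q^{-D/50},\qquad g=\lfloor k/(24d)\rfloor.
\]
Here $C_1$ is a large numerical integer, and $c_0$ is chosen small after $C_1$. Constants called $C$ never depend on $C_1$. The hypothesis gives $d^4\le c_0k$. Thus we may assume that $20D\le g-1$ and that $mD/g^2$ is an arbitrarily small multiple of $\log B$.

\subsection{Preliminaries}

Choose $kq$ coordinates outside $I$ and label them by \emph{cells} $(t,i)\in[k]\times[q]$. The cells with a given $t$ form a \emph{block}. Let $\bm a_{t,i}\in\R^m$ be the corresponding column of the matrix with rows $\bm z_j^T$. These columns are IID standard normal and independent of $\bm b$. A \emph{selection} $\bi=(i_1,\dots,i_k)\in[q]^k$ picks one cell from each block. Let $\bm\chi(\bi)$ be the indicator vector of these cells, and let $\bm u(\bi)=\bm\chi(\bi)/\sqrt k$. All the equations in Theorem \ref{thm1}, other than the measurements, hold identically in $\bi$.

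Call the first $\lfloor k/2\rfloor$ blocks \emph{signed} and the others \emph{plain}. Partition $[m]$ into sets $R_t$ of size at most $4m/k$, one for each signed block. By Chebyshev's inequality and $\chi^2$ tail bounds, with probability $1-C/m$,
\begin{equation}\label{goodb}
\sum_jb_j^2\le4m,\qquad \sum_{j\in R_t}b_j\le Cm/k\quad\text{for all signed }t.
\end{equation}
We fix such a $\bm b$. Give each cell of a signed block $t$ an independent uniform sign vector $\bm\sigma_{t,i}\in\{\pm1\}^{R_t}$, extended by zero to $[m]$. In plain blocks put $\bm\sigma_{t,i}=0$. Define
\[
\bm v_{t,i}=\bm a_{t,i}-\sqrt k\,\bm\sigma_{t,i}\circ\sqrt{\bm b},\qquad \bm\ell_G(\bi)=\sum_{t\in G}\bm v_{t,i_t},\qquad \bm\ell=\bm\ell_{[k]}=(\ell_1,\dots,\ell_m).
\]
For $j\in R_t$ we have
\[
\ip{\bm z_j}{\bm u}^2-b_j=k^{-1/2}\,\ell_j\cdot\big(\ip{\bm z_j}{\bm u}+(\bm\sigma_{t,i_t})_j\sqrt{b_j}\big),
\]
and the last factor has degree one in $\bi$. Let $\cP_e$ be the space of functions of degree at most $e$ on $[q]^k$, and let $\cI=\sum_j\ell_j\cP_{2d-1}$. It therefore suffices to find a linear functional $\pE$ on $\cP_{2d}$ such that
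\begin{equation}\label{goal}
\pE1>0,\qquad \pE P^2\ge0\quad(P\in\cP_d),\qquad \pE f=0\quad(f\in\cI).
\end{equation}

Let $\bm\Sigma_t$ be the empirical covariance matrix of $\bm v_{t,1},\dots,\bm v_{t,q}$. The population covariance is at least $\bm I$, with equality for plain blocks. Apply $\chi^2$ tail bounds, and Chebyshev's inequality in Frobenius norm. For a numerical constant $C_2$, with probability $1-C/m$ we have for all cells
\begin{equation}\label{goodtable}
\|\bm v_{t,i}\|_2^2\le C_2m,\qquad \tfrac12\bm I\preceq\bm\Sigma_t\preceq C_2m\bm I,\qquad \bm\Sigma_t\preceq2\bm I\ \text{ if $t$ is plain}.
\end{equation}
The deterministic arguments below assume \eqref{goodtable}.

\paragraph{Near-solutions}
Let $G$ be a set of blocks and let $\bm y\in\R^m$. A \emph{near-solution on $G$ with target $\bm y$} is a linear functional $\nu$ on the functions on $[q]^G$ such that
\[
\nu(1)=1,\qquad \nu(p^2)\ge0\quad(\deg p\le2d),\qquad \nu\big(\|\bm\ell_G-\bm y\|_2^2\big)^{1/2}\le|G|\,\delta.
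\]
Those with target zero form a convex set $\cN(G)$. The point mass at $i$ on the block $t$ is a near-solution with target $\bm v_{t,i}$. A tensor product of near-solutions on disjoint sets is a near-solution whose target is the sum of the targets. Indeed, tensor products preserve positive semidefiniteness, and $\nu(p^2)^{1/2}$ obeys the triangle inequality. If $p$ is the indicator of an event involving at most $2d$ blocks, then $0\le\nu(p)=\nu(p^2)\le1$.

\paragraph{An inner product}
Let $H_t$ be the space of mean-zero functions of $i_t$. Let $\bar v_{t,j}\in H_t$ be the centered version of $i\mapsto(\bm v_{t,i})_j$, and put $\bar{\bm v}_t=(\bar v_{t,j})_{j\le m}$. We modify the $L^2$ inner product on the span of these $m$ functions so that they become orthonormal. Its orthogonal complement, including the constants, stays orthogonal to it and keeps the $L^2$ inner product.

Tensor products now give an inner product $\ip\cdot\cdot$ and a norm $\|\cdot\|$ for functions on $[q]^k$. We have the orthogonal decomposition
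\[
\cP_e=\cA_0\oplus\dots\oplus\cA_e,\qquad \cA_e=\bigoplus_{|S|=e}\ \bigotimes_{t\in S}H_t.
\]
By \eqref{goodtable}, the norms $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ agree on $\cP_{2d}$ up to factors $q^{Cd}$. Expanding each Hoeffding component in indicators, we obtain for every near-solution
\begin{equation}\label{bounded}
|\nu(h)|\le\nu(h^2)^{1/2}\le q^{Cd}\|h\|\qquad(\deg h\le2d).
\end{equation}

For $h\in\cA_{e-1}$, let $\ell_j^+h$ be the component of $\ell_jh$ in $\cA_e$. On $\bigotimes_{t\in S}H_t$, the operator $\ell_j^+$ is multiplication by $\sum_{t\notin S}\bar v_{t,j}$. Let $\ell_j^-$ be its adjoint, and define
\[
\cH_e=\{p\in\cA_e:\ \ell_j^-p=0\text{ for all }j\},\qquad \cH=\cH_0\oplus\dots\oplus\cH_d.
\]
Since $\cA_e=\cH_e\oplus\sum_j\ell_j^+\cA_{e-1}$, induction on the degree gives
\begin{equation}\label{normalform}
\cP_d=\cH+\sum_j\ell_j\cP_{d-1}.
\end{equation}

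\subsection{Exact feasibility from a nondegenerate near-solution}

We begin by showing that the equations are well conditioned. The argument is a Laplacian estimate for the Koszul complex.

\begin{lemma}\label{koszul}
Every $f\in\cI$ can be written as $\sum_j\ell_jh_j$ with $h_j\in\cP_{2d-1}$ and $\|h_j\|\le q^{Cd^2}\|f\|$.
\end{lemma}

\begin{proof}
Let $1\le e\le2d$. Suppose that $h_1,\dots,h_m\in\cA_{e-1}$ satisfy $\ell_l^-h_j=\ell_j^-h_l$ for all $j,l$. Then
\[
\Big\|\sum_j\ell_j^+h_j\Big\|^2=\sum_{j,l}\|\ell_l^-h_j\|^2+\sum_{j,l}\ip{h_j}{[\ell_j^-,\ell_l^+]h_l}.
\]
Write $|f\rangle\langle f'|_t$ for the rank-one operator $\ip{f'}{\cdot}f$ acting on the block $t$. Then $\ell_j^+=\sum_t|\bar v_{t,j}\rangle\langle1|_t$. Operators on different blocks commute, so
\[
[\ell_j^-,\ell_l^+]=\sum_t\Big(1_{j=l}\,|1\rangle\langle1|_t-|\bar v_{t,l}\rangle\langle\bar v_{t,j}|_t\Big).
\]
The first terms contribute $(k-e+1)\sum_j\|h_j\|^2$. For fixed $t$, the second term acts on tuples $(h_j)$ as a projection followed by the exchange of two factors $\R^m$. It has norm at most one, and it vanishes on components that do not involve $t$. The second terms therefore contribute at least $-(e-1)\sum_j\|h_j\|^2$. Hence
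\begin{equation}\label{laplace}
\Big\|\sum_j\ell_j^+h_j\Big\|^2\ge(k-2e+2)\sum_j\|h_j\|^2\ge\sum_j\|h_j\|^2.
\end{equation}

Now let $f=\sum_j\ell_jh_j$ with $h_j\in\cP_{e-1}$. For an antisymmetric array $w_{jl}\in\cA_{e-2}$, replacing $h_j$ by $h_j-\sum_l\ell_lw_{jl}$ does not change $f$. Choose $w$ to minimize $\sum_j\|h_j'\|^2$, where $h_j'$ is the component of the new $h_j$ in $\cA_{e-1}$. The optimality condition is $\ell_l^-h_j'=\ell_j^-h_l'$. The component of $f$ in $\cA_e$ is $\sum_j\ell_j^+h_j'$, so \eqref{laplace} gives $\|h_j'\|\le\|f\|$.

The function $f-\sum_j\ell_jh_j'$ has norm at most $q^{Cd}\|f\|$ and has multipliers in $\cP_{e-2}$. Repeating this step for $e=2d,\dots,1$ proves the lemma.
\end{proof}

\begin{lemma}\label{exact}
Suppose that some $\nu\in\cN([k])$ satisfies $\nu(P^2)\ge q^{-Cd^2}\|P\|^2$ for all $P\in\cH$. If $C_1$ is large enough, then \eqref{goal} has a solution.
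\end{lemma}

\begin{proof}
By Lemma \ref{koszul}, the Cauchy--Schwarz inequality for $\nu$, and \eqref{bounded}, we have $|\nu(f)|\le q^{Cd^2}\delta\|f\|$ for $f\in\cI$. Let $\Pi$ be the orthogonal projection of $\cP_{2d}$ onto $\cI$, and put $\pE f=\nu(f-\Pi f)$. This functional vanishes on $\cI$.

Given $P\in\cP_d$, use \eqref{normalform} to choose $P_0\in\cH$ with $P-P_0\in\sum_j\ell_j\cP_{d-1}$. Then $P^2-P_0^2\in\cI$, and
\[
\pE P^2=\pE P_0^2\ge\big(q^{-Cd^2}-q^{Cd^2}\delta\big)\|P_0\|^2.
\]
The bracket is positive for large $C_1$. Taking $P=P_0=1$ gives $\pE1>0$.
\end{proof}

\subsection{Key lemma}\label{sec:key}

The results of this subsection concern arbitrary product spaces. They use only $B^{100}\le q\le B^{300}$ and $k^6\le B$ with $B$ large. In particular they remain valid when $q$ is replaced by $\lfloor\sqrt q\rfloor$.

Let $(\Omega_t,\gamma_t)$, $t\in G$, be at most $k$ probability spaces, and let $\gamma$ be the product measure. Let $\omega=(\omega_{t,i})_{t\in G,\,i\in[q]}$ be a table of independent entries $\omega_{t,i}\sim\gamma_t$. Write $\omega_{\bi}=(\omega_{t,i_t})_{t\in G}$.

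Fix an integer $1\le D\le k$. A probability measure $\P$ on $\prod_t\Omega_t$ is \emph{admissible} if each of its marginals on a set $S$ with $|S|\le2D$ has a density $L_S$ relative to $\gamma$, and
\[
\|L_S\|_4\le B^{|S|}.
\]
The measure $\P$ itself may be singular. Define
\[
\cD_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}L_T,\qquad \cD=\sum_{|S|\le2D}\cD_S,\qquad \mu(f)=\E_{\bi}\big[\cD(\omega_{\bi})f(\bi)\big].
\]
Thus $\mu$ is a random signed measure on selections. The $\cD_S$ are the Hoeffding components of $\cD$. We have $\|\cD_S\|_4\le(2B)^{|S|}$ and $\|\cD\|_4\le B^{4D}$. For $|S|\le2D$ the marginal of $\cD$ on $S$ is $L_S$. Consequently,
\begin{equation}\label{calibration}
\int\cD F\,d\gamma=\int F\,d\P
\end{equation}
whenever $F$ is a sum of $L^2$ functions of at most $2D$ variables each.

\begin{lemma}\label{key}
Let $\P$ be admissible, and let $\bm Q(\bi)$ be deterministic $r\times r$ matrices with $0\preceq\bm Q(\bi)\preceq\bm I$. Then
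\[
\E\tr\big(\mu(\bm Q)\big)_-\le r\,q^{-D/4}.
\]
\end{lemma}

\begin{proof}
Let $\bm P_0(\omega)$ be the projection onto the negative eigenspace of $\mu(\bm Q)$. We must bound from below the average over $\bi$ of
\[
A(\bi)=\E_\omega\big[\cD(\omega_{\bi})\tr(\bm Q(\bi)\bm P_0(\omega))\big].
\]
Put $J=\lceil D\log q\rceil$ and $\eta=1/(2kJ)$, so that $\eta\ge1/B$. Let $W_1,\dots,W_J$ be independent random sets of cells, each containing every cell independently with probability $\eta$. Let $\mathsf T_j$ integrate out the entries in $W_j$. Define
\[
\bm G_j=\mathsf T_j\big(\bm P_{j-1}^{1/2}\big),\qquad \bm P_j=\mathsf T_j\bm P_{j-1}-\bm G_j^2.
\]
As in \cite{KL}, $\bm P_j$ is a conditional variance, so induction gives
\[
0\preceq\bm P_j\preceq\mathsf T_j\big[(\bm P_{j-1}^{1/2}-2^{-j}\bm I)^2\big]\preceq4^{-j}\bm I.
\]

Suppose that no cell of $\bi$ lies in any $W_j$. Then the operators $\mathsf T_j$ do not affect $\cD(\omega_{\bi})$, and we obtain the exact identity
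\begin{equation}\label{telescope}
A(\bi)=\sum_{j=1}^J\E_\omega\big[\cD(\omega_{\bi})\|\bm Q(\bi)^{1/2}\bm G_j\|_F^2\big]+\E_\omega\big[\cD(\omega_{\bi})\tr(\bm Q(\bi)\bm P_J)\big].
\end{equation}
Write $\bm G_j=\bm G_j'+\bm G_j''$, where $\bm G_j'$ collects the Hoeffding components on sets that contain at most $D$ cells of $\bi$. When the entries outside $\bi$ are fixed, $\|\bm Q(\bi)^{1/2}\bm G_j'\|_F^2$ is a nonnegative function of $\omega_{\bi}$ of degree at most $2D$. By \eqref{calibration}, its integral against $\cD$ is nonnegative.

Pointwise, $\|\bm G_j\|_F\le\sqrt r$ and $\|\bm G_j'\|_F\le(1+2k)^D\sqrt r\le B^D\sqrt r$. Hence \eqref{telescope} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Abound}
-A(\bi)\le B^{4D}\Big(2B^D\sqrt r\sum_{j=1}^J\big(\E_\omega\|\bm G_j''\|_F^2\big)^{1/2}+r4^{-J}\Big).
\end{equation}
The left side does not depend on the sets $W_j$, and for each $\bi$ these sets avoid $\bi$ with probability at least $1/2$. So $-A(\bi)$ is at most twice the unconditional expectation of the right side.

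A set $T$ of cells avoids $W_j$ with probability at most $e^{-\eta|T|}$. It contains more than $D$ cells of a uniform selection with probability at most $(|T|/q)^D/D!$. The product of these two bounds is at most $(\eta q)^{-D}$. Since $\bm P_{j-1}$ depends on neither $W_j$ nor $\bi$, Parseval's identity gives
\[
\E_{\bi,W,\omega}\|\bm G_j''\|_F^2\le(\eta q)^{-D}\,\E\tr\bm P_{j-1}\le r(B/q)^D.
\]
Therefore
\[
-\E_{\bi}A(\bi)\le2rB^{4D}\big(2B^DJ(B/q)^{D/2}+q^{-D}\big)\le rq^{-D/4}.\qedhere
\]
\end{proof}

We also need some concentration estimates.

\begin{lemma}\label{conc}
Let $\P$ be admissible, and let $w$ be a deterministic function of $\bi$ with $|w|\le B$.
\begin{enumerate}
\item[(a)] Each of $\|\mu(w)-\E_{\bi}w\|_2$, $\|\mu(1)-1\|_4$ and $\|q\mu(1_{i_t=l})-L_{\{t\}}(\omega_{t,l})\|_4$ is at most $q^{-0.45}$.
\item[(b)] Let $\varphi$ be a sum of $L^4$ functions of at most two variables each. If $\|\varphi\|_4\le B^3$ and $\varphi=0$ $\P$-almost surely, then $\|\mu(w(\bi)\varphi(\omega_{\bi}))\|_2\le q^{-D/4}$.
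\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in L^2(\gamma)$, the variables $F_S(\omega_{\bi})$ belonging to different pairs $(S,(i_t)_{t\in S})$ are orthogonal. Hence
\begin{equation}\label{variance}
\big\|\E_{\bi}w(\bi)F(\omega_{\bi})\big\|_2^2\le B^2\sum_Sq^{-|S|}\|F_S\|_2^2.
\end{equation}
Averaging $q$ centered IID variables multiplies the $L^4$ norm by at most $2/\sqrt q$. We apply this to $\cD_S$ one block at a time, and note that
\[
\sum_{S\ne\emptyset}(4B/\sqrt q)^{|S|}\le B^2/\sqrt q.
\]
This bounds the second quantity in (a). The first has an extra factor $B$, by \eqref{variance}. The third has an extra factor $1+2B$, because the block $t$ is not averaged.

For (b), \eqref{calibration} shows that $F=\cD\varphi$ has no component with $|S|\le2D-2$. Also $\|F\|_2\le B^{4D+3}$. Now \eqref{variance} gives the bound $B^{4D+4}q^{-D+1/2}\le q^{-D/4}$.
\end{proof}

\subsection{Construction of near-solutions}

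The next lemma is the source of the threshold $k^2\log n$.

\begin{lemma}\label{density}
Let $\bm\xi_1,\dots,\bm\xi_h$ be IID standard normal in $\R^m$, with average $\bar{\bm\xi}$. Let $\bm Y$ be independent of them, with independent coordinates. Suppose that $Y_j=y_j$ for $j\in F$ and that $Y_j$ is uniform on $\{\pm y_j\}$ for $j\notin F$. Put
\begin{equation}\label{planted}
\bm a_t=\bm Y/h+\sqrt{1+1/h}\,(\bm\xi_t-\bar{\bm\xi}),\qquad\text{so that}\qquad \sum_t\bm a_t=\bm Y.
\end{equation}
If $|S|=s\le h/10$, the density of $(\bm a_t)_{t\in S}$ relative to the standard normal law satisfies
\[
\log\|L_S\|_4\le C\Big(\frac{ms^2}{h^2}+\frac s{h^2}\sum_{j\in F}y_j^2+\frac{s^2}{h^4}\sum_{j\notin F}y_j^4\Big).
\]
\end{lemma}

\begin{proof}
Let $|\theta|\le1/10$. The density $L$ of $N(\alpha,1+\theta)$ relative to $N(0,1)$ satisfies
\[
\|L\|_4^4=(1+\theta)^{-3/2}(1-3\theta)^{-1/2}e^{6\alpha^2/(1-3\theta)}\le e^{C(\alpha^2+\theta^2)}.
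\]
For the equal mixture of $N(\pm\alpha,1+\theta)$, the bound improves to $e^{C(\alpha^4+\theta^2)}$. When $|\alpha|\ge1$, this follows by convexity. When $|\alpha|\le1$, Taylor's theorem and evenness in $\alpha$ give $\|L-1\|_4\le C(\alpha^2+|\theta|)$, and the claim follows because $L-1$ has mean zero.

The $m$ coordinates in \eqref{planted} are independent. In coordinate $j$, rotate $\R^S$ so that the first axis points along the all-ones vector. Along this axis the conditional mean is $\sqrt s\,Y_j/h$, and the variance is $(1+1/h)(1-s/h)$, which is within $s/h$ of one. The other $s-1$ axes carry independent $N(0,1+1/h)$ variables. Multiplying the one-dimensional bounds proves the lemma.
\end{proof}

Fix $6d$ disjoint sets of $g$ plain blocks each, and call them \emph{groups}. Together they contain at most $k/4$ blocks. A group will serve to cancel the vector of a single prescribed cell.

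\begin{lemma}\label{basic}
With probability at least $1-C/m$, the following statements hold.
\begin{enumerate}
\item[(a)] $\cN(G)$ is nonempty for every set $G$ of at least $g-1$ plain blocks, and for every set $G$ of at least $k/4$ signed blocks.
\item[(b)] For every group $G$ and every cell $(t,i)$ with $t\notin G$, there is a near-solution $\nu_{G,t,i}$ on $G$ with target $-\bm v_{t,i}$.
\item[(c)] For every group $G$ and every $f=\sum_{s\in G}f_s$ with $f_s\in H_s$, there is $\bm\beta_G\in\R^m$ such that, for all plain $t\notin G$,
\[
\Big(\E_i\big|\nu_{G,t,i}(f)+\bm\beta_G^T\bm v_{t,i}\big|^2\Big)^{1/2}\le\frac1{10}\max_{s\in G}\|f_s\|_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The planted laws.} The table entries are $\omega_{t,i}=(\bm a_{t,i},\bm\sigma_{t,i})$. If $G$ consists of at least $g-1$ plain blocks and $\|\bm y\|_2^2\le C_2m$, let $\P$ be the law \eqref{planted} with $h=|G|$ and $\bm Y=\bm y$. If $G$ consists of at least $k/4$ signed blocks, put $\bm y=0$, draw the signs uniformly, and use \eqref{planted} with $\bm Y=\sqrt k\sum_{t\in G}\bm\sigma_t\circ\sqrt{\bm b}$.

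In both cases $\varphi=\|\sum_{t\in G}\bm v_t-\bm y\|_2^2$ vanishes under $\P$, and $\|\varphi\|_4\le Ck^2m\le B^3$. Lemma \ref{density} gives
\[
\log\|L_S\|_4\le Cm|S|^2/g^2\qquad(|S|\le2D).
\]
In the signed case we apply that lemma conditionally on the signs of the blocks in $S$, and use \eqref{goodb}. Thus $\P$ is admissible.

\emph{One near-solution.} Let $\bm\psi(\bi)$ list an $L^2$-orthonormal basis of the functions of degree at most $2d$ on $[q]^G$. Its length is $r\le q^{4d}$, and $\|\bm\psi(\bi)\|_2^2=r$ for every $\bi$ by symmetry. Put $\epsilon=\tr(\mu(\bm\psi\bm\psi^T))_-$. Lemma \ref{key} gives $\E\epsilon\le q^{8d-D/4}$. By Lemma \ref{conc} and Markov's inequality, with probability at least $1-q^{-1.7}$,
\begin{equation}\label{onegood}
\mu(1)\ge\tfrac12,\qquad \epsilon\le q^{-D/8},\qquad |\mu(\varphi)|\le q^{-D/8},\qquad \E_{\bi}\varphi\le q^3.
\end{equation}
On this event
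\[
\nu=\frac{\mu+\epsilon\E_{\bi}}{\mu(1)+\epsilon}
\]
is nonnegative on the required squares, and $\nu(\varphi)\le q^{-D/10}$. So $\nu$ is a near-solution.

\emph{Proof of (a).} Take $\lfloor\sqrt q\rfloor$ disjoint subtables, each with $\lfloor\sqrt q\rfloor$ cells per block. On each of them, independently, the construction succeeds with probability at least $1/2$. It then gives $\nu(\varphi)\le\lfloor\sqrt q\rfloor^{-D/10}\le\delta^2$. A union bound over the at most $2^k$ sets $G$ proves (a).

\emph{Proof of (b).} The target $-\bm v_{t,i}$ is independent of the blocks in $G$. Condition on it and, when it obeys the bound in \eqref{goodtable}, use the construction on the full table. There are at most $6dkq$ cases, so a union bound applies.

\emph{Proof of (c).} For a group with target $\bm y$, each one-block marginal is $N(\bm y/g,(1-g^{-2})\bm I)$. Its density is the Mehler kernel
\[
M(\bm a,\bm y)=1+\bm a^T\bm y/g+\kappa(\bm a,\bm y).
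\]
The kernel $M$ acts on Hermite polynomials of degree $e$ by the factor $g^{-e}$, so $\kappa$ has operator norm $g^{-2}$. Integrating the bound of Lemma \ref{density} over a standard normal $\bm y$ gives $\|M\|_4\le B$. Hence $\|\kappa\|_4\le3B$.

For $s\in G$ and plain $t\notin G$, write
\[
q\,\nu_{G,t,i}(1_{i_s=l})=M(\bm a_{s,l},-\bm a_{t,i})+E_{s,t}(l,i).
\]
Restrict to the event that the target obeys \eqref{goodtable} and that \eqref{onegood} holds. By Lemma \ref{conc}(a) and the formula for $\nu$, each $E_{s,t}(l,i)$ then has $L^2$ norm at most $CBq^{-0.45}\le q^{-0.4}$. By Markov's inequality, outside probability $k^2q^{-0.3}$, all the kernels $E_{s,t}$ have Hilbert--Schmidt norm at most $q^{-1/4}$ on $L^2([q])$.

Let $K_{s,t}$ be the operator on $L^2([q])$ with kernel $\kappa(\bm a_{s,l},-\bm a_{t,i})$. For IID random vectors $\phi_i$ in a Hilbert space,
\[
\E\Big\|\frac1q\sum_i\phi_i\otimes\phi_i-\E\phi_1\otimes\phi_1\Big\|_{\mathrm{HS}}^2\le\frac{\E\|\phi_1\|^4}q.
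\]
Apply this to the two arguments of $\kappa$ in turn, using $\|KK^*\|=\|K^*K\|$ in between. We obtain $\E(\|K_{s,t}\|^2-g^{-4})_+\le2\|\kappa\|_4^2/\sqrt q$. So, outside probability $18k^2B^2q^{-1/4}$, all the $K_{s,t}$ have norm at most $g^{-2}+q^{-1/8}$.

Take $\bm\beta_G=g^{-1}\sum_{s\in G}\E_lf_s(l)\bm a_{s,l}$. This cancels the linear term of $M$. The constant term contributes nothing, because each $f_s$ has mean zero. What remains has norm at most $g(g^{-2}+2q^{-1/8})\max_s\|f_s\|_2$, which proves (c).
\end{proof}

\subsection{Nondegeneracy}

From now on we assume \eqref{goodtable} and the conclusions of Lemma \ref{basic}. Define $V_t:H_t\to\R^m$ by $V_tf=(\ip f{\bar v_{t,j}})_j$. Then $V_tV_t^*=\bm I$. A \emph{move} on two distinct blocks $t,t'$ is a function
\[
\lambda=f-V_{t'}^*V_tf\in H_t\oplus H_{t'},\qquad f\in H_t,\quad\|f\|=1.
\]
It is orthogonal to $\bar v_{t,j}+\bar v_{t',j}$ for every $j$. We show first that each move is nearly realized by a difference of near-solutions, and then that products of moves detect every element of $\cH_e$.

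\begin{lemma}\label{degreeone}
Let $\lambda$ be a move on $t,t'$. Let $U$ consist of $t$, $t'$ and four groups that contain neither. There are $\nu,\nu'\in\cN(U)$ and $0\le\alpha\le q^C$ such that
\[
|\alpha(\nu-\nu')(f)-\ip\lambda f|\le q^C\delta\|f\|\qquad\text{for all }f\in\bigoplus_{s\in U}H_s.
\]
\end{lemma}

\begin{proof}
Put $\osc(f)=\sup\{\nu(f)-\nu'(f):\nu,\nu'\in\cN(U)\}$. Since $\cN(U)$ is convex, the separation theorem reduces the lemma to the inequality
\begin{equation}\label{dual}
|\ip\lambda f|\le q^C\big(\osc(f)+\delta\|f\|\big).
\end{equation}
Choose $\bm\beta\in\R^m$ to minimize
\[
\rho=\max_{s\in U\setminus\{t,t'\}}\|f_s-\bm\beta^T\bar{\bm v}_s\|_2.
\]
By \eqref{goodtable}, $\|\bm\beta\|_2\le C\|f\|$. Subtracting $\bm\beta^T\sum_{s\in U}\bar{\bm v}_s$ from $f$ leaves $\ip\lambda f$ unchanged. It changes $\osc(f)$ by at most $2k\delta\|\bm\beta\|_2$, because the subtracted function is $\bm\beta^T\bm\ell_U$ up to a constant. So it is enough to prove $|\ip\lambda f|\le q^C\osc(f)$ when the minimizer is $\bm\beta=0$.

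Let $s\in U$, and let $G$ be one of the four groups, with $s\notin G$. For each $i\in[q]$ we form an element of $\cN(U)$ as the product of the following factors:
\begin{itemize}
\item the point mass at $i$ on $s$, and $\nu_{G,s,i}$ on $G$;
\item for each of $t,t'$ that differs from $s$, the point mass at $1$, cancelled as in Lemma \ref{basic}(b) by a further group that does not contain $s$;
\item a fixed near-solution with target zero on the remaining blocks, which are plain and number at least $g-1$.
\end{itemize}
Only the first item depends on $i$. Writing $f_G=\sum_{s'\in G}f_{s'}$, we conclude that
\begin{equation}\label{free}
i\mapsto f_s(i)+\nu_{G,s,i}(f_G)\quad\text{varies by at most }\osc(f).
\end{equation}
For plain $s\notin G$, centering and Lemma \ref{basic}(c) now give
\[
\|f_s-\bm\beta_G^T\bar{\bm v}_s\|_2\le\zeta,\qquad \zeta=\osc(f)+\rho/10.
\]
Compare two groups $G,G'$ through a block of a third group. By \eqref{goodtable}, this gives $\|(\bm\beta_G-\bm\beta_{G'})^T\bar{\bm v}_s\|_2\le4\zeta$ for every plain $s$. Thus, for one fixed $G$, we have $\|f_s-\bm\beta_G^T\bar{\bm v}_s\|_2\le5\zeta$ on all four groups. The minimality of $\rho$ yields $\rho\le5\zeta$, that is, $\rho\le10\osc(f)$.

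Finally, $|\nu_{G,s,i}(f_G)|\le\sum_{s'\in G}\|f_{s'}\|_\infty\le g\sqrt q\,\rho$. Applying \eqref{free} with $s=t$ and $s=t'$ gives $\|f_t\|+\|f_{t'}\|\le q^C\osc(f)$. This proves \eqref{dual}.
\end{proof}

\begin{lemma}\label{moves}
Let $1\le e\le d$ and $p\in\cH_e$. There are moves $\lambda_1,\dots,\lambda_e$ on disjoint pairs of blocks such that $|\ip p{\lambda_1\cdots\lambda_e}|\ge q^{-Cd}\|p\|$.
\end{lemma}

\begin{proof}
View $p$ as a symmetric array $\hat p(\bm t)\in H_{t_1}\otimes\dots\otimes H_{t_e}$, indexed by ordered tuples of distinct blocks. The condition $p\in\cH_e$ says that
\begin{equation}\label{harmonic}
\sum_{t_a}V_{t_a}\hat p(\bm t)=0
\end{equation}
for every slot $a$ and every choice of the other entries. Here $V_{t_a}$ acts in slot $a$, and $t_a$ ranges over the blocks not used by the other entries. Define the array
\[
\Theta=\sum_{\bm t}\E_{\bm t'}\Big[\bigotimes_{a=1}^e\big(\mathrm{id}-V_{t_a'}^*V_{t_a}\big)\Big]\hat p(\bm t),
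\]
where $\bm t'$ is a uniform tuple of distinct blocks disjoint from $\bm t$.

Expand the product according to the set $A\subseteq[e]$ of slots in which the second term is chosen. The term $A=\emptyset$ is $\hat p$. If $|A|=s\ge1$, the entry of the corresponding term at $(\bm t'_A,\bm t_{A^c})$ is
\[
\frac{(-1)^s}{(k-e)(k-e-1)\cdots(k-e-s+1)}\;V_{\bm t_A'}^*\sum_{\bm t_A\text{ disjoint from }\bm t_A'}V_{\bm t_A}\,\hat p(\bm t_A,\bm t_{A^c}).
\]
By \eqref{harmonic}, summing over $t_a$ outside $\bm t'_A$ gives the negative of summing over $t_a$ inside $\bm t_A'$. Apply this to each $a\in A$ in turn. The displayed sum becomes $(-1)^s$ times the sum over the $s!$ orderings $\bm t_A$ of $\bm t_A'$.

Each ordering acts on $\hat p$ as a contraction. So the term indexed by $A$ has norm at most $s!(k-2e)^{-s}\|\hat p\|$. Since $k\ge5e$,
\[
\|\Theta-\hat p\|\le\sum_{s\ge1}\Big(\frac e{k-2e}\Big)^s\|\hat p\|\le\frac12\|\hat p\|,\qquad\text{and hence}\qquad\ip{\hat p}\Theta\ge\frac12\|p\|^2.
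\]
Now expand each $\hat p(\bm t)$ in an orthonormal product basis. This writes $\Theta$ as a combination of tensor products of moves on disjoint pairs, with coefficients of total absolute value at most $(kq)^e\|p\|$. One of these products has the required correlation with $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{basic}(a), $\cN([k])$ is nonempty. Put
\[
N(P)=\sup\{|\nu(P)|:\nu\in\cN([k])\}.
\]
Let $1\le e\le d$, and let $P\in\cP_e$ have top component $p\in\cH_e$. Take moves $\lambda_1,\dots,\lambda_e$ from Lemma \ref{moves}. Their $2e$ blocks meet at most $2d$ of the $6d$ groups. We can therefore enlarge the pairs to disjoint sets $U_1,\dots,U_e$ of the form used in Lemma \ref{degreeone}.

At least $k/4$ signed blocks and at least $g$ plain blocks remain. By Lemma \ref{basic}(a), they carry a near-solution $\nu_0$ with target zero. Using Lemma \ref{degreeone}, form
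\[
\Lambda=\nu_0\otimes\bigotimes_{a=1}^e\alpha_a(\nu_a-\nu_a').
\]
This is a signed combination of $2^e$ elements of $\cN([k])$, so $|\Lambda(P)|\le q^{Cd}N(P)$.

Each difference $\nu_a-\nu_a'$ vanishes on constants. Hence $\Lambda$ annihilates every Hoeffding component of $P$ except those with exactly one block in each $U_a$. These components belong to $p$, and therefore
\[
|\Lambda(P)-\ip p{\lambda_1\cdots\lambda_e}|\le q^{Cd}\delta\|p\|.
\]
For large $C_1$ we conclude that $\|p\|\le q^{Cd}N(P)$. By \eqref{bounded}, also $N(P-p)\le q^{Cd}N(P)$. Removing the components of degrees $d,d-1,\dots,0$ one after another, we obtain
\[
\|P\|\le q^{Cd^2}N(P)\qquad(P\in\cH).
\]

Since $\nu(P^2)\ge\nu(P)^2$, for each unit vector $P\in\cH$ some $\nu\in\cN([k])$ has $\nu(P^2)\ge q^{-Cd^2}$. It remains to choose one $\nu$ for all $P$. Let $\bm M_\nu\succeq0$ be the matrix of the form $P\mapsto\nu(P^2)$ on $\cH$. Every $\bm S\succeq0$ of trace one has an eigenvalue at least $1/\dim\cH\ge q^{-Cd}$. Hence $\sup_\nu\tr(\bm S\bm M_\nu)\ge q^{-Cd^2}$ for all such $\bm S$.

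By the minimax theorem, after increasing $C$, a single $\nu\in\cN([k])$ satisfies $\bm M_\nu\succeq q^{-Cd^2}\bm I$. Lemma \ref{exact} now gives \eqref{goal}. The events \eqref{goodb}, \eqref{goodtable} and that of Lemma \ref{basic} fail with total probability at most $C/m$.
\end{proof}

\section{The proof of Theorem \ref{thm2}}

Since $R$ need not be symmetric, we first show that a typical signal has many competitors.

\begin{lemma}\label{competitors}
With probability at least $1-5/B$ over $\bm x$, at least a $1/B$ fraction of the flat vectors $\bm u$ with support disjoint from that of $\bm x$ satisfy $R(\bm u\bm u^T)\le R(\bm x\bm x^T)$.
\end{lemma}

\begin{proof}
Draw $N=\lfloor B/2\rfloor$ flat vectors uniformly, subject to having disjoint supports. Suppose that the first one violates the conclusion. By a union bound, with conditional probability at least $1/2$ it has a strictly smaller value of $R$ than all the others. By exchangeability, the latter event has probability at most $1/N$. So the probability of a violation is at most $2/N\le5/B$.
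\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\bm x$ as in Lemma \ref{competitors}. Arrange $kq$ random coordinates outside its support into a table, and give each of them a random sign. A uniform selection then produces a flat vector $\bm u(\bi)$ that is uniform among those with support disjoint from that of $\bm x$. Hence we can fix an arrangement and signs for which
\[
\mathcal S=\{\bi:\ R(\bm u(\bi)\bm u(\bi)^T)\le R(\bm x\bm x^T)\}
\]
has density at least $1/B$. Let $w$ be the indicator of $\mathcal S$ divided by this density, so that $0\le w\le B$ and $\E_{\bi}w=1$. The corresponding columns, multiplied by the signs, form a table of IID standard normal vectors $\bm a_{t,i}$ independent of $\bm b$.

\emph{The matrices.} The sublevel set $\{\bm X:R(\bm X)\le R(\bm x\bm x^T)\}$ is a projection of a set of pairs $(\bm X,\bm y)$ given by linear equations and by $\mathcal F(\bm X,\bm y)\succeq0$, where $\mathcal F$ is affine and has order $r$. For $\bi\in\mathcal S$ choose a witness $\bm y(\bi)$ and put
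\[
\bm Q(\bi)=\mathcal F\big(\bm u(\bi)\bm u(\bi)^T,\bm y(\bi)\big)\oplus\bm u(\bi)\bm u(\bi)^T.
\]
Suppose that a signed measure $\nu$ on $\mathcal S$ has mass one and satisfies $\nu(\bm Q)\succeq0$. Then $\bm X=\nu(\bm u\bm u^T)$ is positive semidefinite and lies in the sublevel set, with witness $\nu(\bm y)$. It has trace one and vanishes on the support of $\bm x$. Only the measurement equations remain to be arranged.

We rescale $\bm Q$ in a standard way; compare \cite{BDP}. Restrict the matrices to the sum of their ranges, which has dimension $r'\le2r$. Choose a probability measure $\pi$ on $\mathcal S$ that maximizes $\det\pi(\bm Q)$. After a congruence, $\pi(\bm Q)=\bm I$. First-order optimality then gives $\tr\bm Q(\bi)\le r'$ for all $\bi\in\mathcal S$.

\emph{Approximate solutions.} Put $\tau=r^{-10}$ and, in this section, $D=\lceil400\log r/\log q\rceil$. For small $c_0$, the hypotheses give $20D\le k$, and $mD/k^2$ is a small multiple of $\log B$. With probability $1-C/m$ we have $\sum_jb_j^2\le4m$ and $\min_jb_j\ge\tau$. Fix such a $\bm b$.

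For each of the $2m$ vectors $\bm b'=\bm b\pm\tau\bm e_l$, let $\P$ be the law \eqref{planted} with $h=k$, $F=\emptyset$ and $y_j=(kb_j')^{1/2}$. It is admissible by Lemma \ref{density}. The functions
\[
\varphi_j=k^{-1}\Big(\sum_t\bm a_t\Big)_j^2-b_j'
\]
vanish under $\P$. On the table they equal $\ip{\bm z_j}{\bm u(\bi)}^2-b_j'$.

Let $\mu$ be as in Section \ref{sec:key}, and put $\epsilon=\tr(\mu(w\bm Q))_-$. Lemma \ref{key}, applied to $w\bm Q/(Br')$, gives $\E\epsilon\le4Br^{-98}$. Combine this with Lemma \ref{conc}. With probability $1-C/m$, for all $2m$ choices of $\bm b'$ and all $j$,
\[
\mu(w)\ge\tfrac12,\qquad \epsilon\le r^{-50},\qquad |\mu(w\varphi_j)|\le r^{-50},\qquad \max_{\bi}|\varphi_j|\le r^3.
\]
The functional
\[
\nu(f)=\frac{\mu(wf)+\epsilon\pi(f)}{\mu(w)+\epsilon}
\]
is then a signed measure on $\mathcal S$ with mass one and $\nu(\bm Q)\succeq0$. Its measurement vector $(\nu(\ip{\bm z_j}{\bm u}^2))_j$ lies within Euclidean distance $r^{-40}$ of $\bm b'$.

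\emph{An exact solution.} For every unit vector $\bm\theta\in\R^m$, one of the vectors $\bm b'$ satisfies
\[
\ip{\bm\theta}{\bm b'-\bm b}\ge\tau/\sqrt m>r^{-40}.
\]
So no hyperplane separates $\bm b$ from the $2m$ measurement vectors. A convex combination of the $2m$ measures $\nu$ therefore has measurement vector exactly $\bm b$. This gives the required $\bm X$.
\end{proof}

\section{Discussion}

When $n$ is at least a large power of $k$, the $k^2\log n$ measurements used in \cite{LV} are necessary, up to a constant, for every regularizer of polynomial size and for every fixed level of the sum-of-squares hierarchy. Below this order the relaxations admit solutions that miss the support entirely, although the data are exact.

Several questions remain. We have not optimized $C_0$, and our argument does not cover $n$ close to $m$. We expect that the factor $d^4$ in Theorem \ref{thm1} can be replaced by $d$. It would also be interesting to find a common generalization of our two lower bounds, in which the exact equations may be multiplied by functions from an arbitrary small space.

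Finally, our results concern convex relaxations and do not apply to all algorithms. Lattice reduction recovers discrete-valued signals from very few measurements of very high precision \cite{GKZ}. We do not know whether some polynomial-time method recovers sparse signals with arbitrary real entries from $k^{2-\epsilon}$ exact Gaussian measurements in the regime considered here.

\end{document}
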